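\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\square$\vskip.4cm}
\newenvironment{proofof}{\noindent}{\hfill$\square$\vskip.4cm}

\newcommand{\Prob}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Cone}{\mathsf{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Intersection exponents on discrete cylinders and in $\R^3$:\\ analyticity on the whole range}
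\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the intersection exponents $\xi(k,\lambda)$ of biased random walks on discrete cylinders exist and are real analytic for all real $\lambda$. For three-dimensional Brownian motion, we show that there is a threshold $\lambda_c\in(-\infty,0)$, independent of $k$, such that the exponents exist and are real analytic on $(\lambda_c,\infty)$, while no finite exponent exists below $\lambda_c$. In both models analyticity was previously known for $\lambda>0$. The proof uses a renewal structure, a cutting inequality and, for Brownian motion, a percolation estimate for the complement of the paths.

\medskip
\noindent{\bf Keywords:} Intersection exponent, biased random walk, Brownian motion, negative moments, renewal
\end{abstract}

\section{Introduction}

This paper is about the moments, of all real orders, of the probability that a random path avoids $k$ given random paths. We treat two models. One is biased random walk on a discrete cylinder. The other is Brownian motion in $\R^3$, which in logarithmic polar coordinates also drifts along a cylinder.

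Vermesi \cite{V} studied the discrete model as a step towards the Brownian one, and proved that its intersection exponents are real analytic for $\lambda>0$. Her argument expands a transfer operator in a disc about $\lambda$ of radius at most $\lambda/2$, and so it stops at the origin. Our aim is to pass through the origin and to continue for as long as the exponent is finite.

\subsection{Brownian intersection exponents}

Let $W^1,\dots,W^k$ be independent Brownian motions started at the origin, and let $\Gamma_n$ be the union of their traces, each stopped on reaching radius $e^n$. Let $Z_n$ be the conditional probability, given $\Gamma_n$, that another Brownian motion, started uniformly on the unit sphere, reaches radius $e^n$ without touching $\Gamma_n$. The intersection exponent is
\begin{equation}\label{xi}
\xi(k,\lambda)=-\lim_{n\to\infty}\frac{\log\E[Z_n^\lambda]}{n}.
\end{equation}
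Throughout, $0^\lambda=0$ for every real $\lambda$.

In the plane, Lawler, Schramm and Werner \cite{LSW} proved analyticity on $(0,\infty)$ and thereby completed the computation of these exponents. In three dimensions no formula is known. Lawler \cite{L} showed that the exponent has a continuous negative second derivative for $\lambda>0$, and Lawler and Vermesi \cite{LV} obtained exponential mixing for non-intersecting pairs of paths. Gao, Li, Li, Liu and Liu \cite{GLLLL} then proved a boundary Harnack principle for the complement of the paths, and deduced analyticity on $(0,\infty)$. To our knowledge, this is the strongest earlier result.

\subsection{Summary of results}

Let $\T=(\Z/L\Z)^{d-1}$ and $1/2<p<1$. The biased walk on $\Z\times\T$ steps up with probability $p/d$, down with probability $(1-p)/d$, and in each of the $2(d-1)$ directions of $\T$ with probability $1/(2d)$. Take $k$ independent such walks coming from level $-\infty$, so that each first hits any given level at a uniform site. Let $\Gamma_n$ be the union of their traces stopped at level $n$. Let $Z_n$ be the conditional probability that another walk, started uniformly on level $0$, reaches level $n$ without touching $\Gamma_n$. We assume $|\T|\ge3$. (If $|\T|=2$, a positive $Z_n$ is deterministic up to a bounded factor, and the exponent is affine.)

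\begin{theorem}\label{thmD}
On the discrete cylinder, for every $k\ge1$, the limit \eqref{xi} exists for all $\lambda\in\R$ and is a real analytic function on $\R$.
\end{theorem}

For Brownian motion in $\R^3$, put
\[\lambda_c=\inf\Big\{\lambda:\ \limsup_{n\to\infty}n^{-1}\log\E[Z_n^\lambda]<\infty\Big\}.\]

\begin{theorem}\label{thmB}
The threshold $\lambda_c$ does not depend on $k$, and $-\infty<\lambda_c<0$. For every $k\ge1$, the limit \eqref{xi} exists and is real analytic on $(\lambda_c,\infty)$.
\end{theorem}

Each theorem covers the largest open interval on which the exponent is finite. We do not determine $\lambda_c$, or the behavior at $\lambda_c$. For $\lambda>0$ our exponents are those of \cite{V} and \cite{GLLLL}, although the starting conditions there are different (see Remark \ref{same}). Since $0$ is now an interior point, Chebyshev's inequality gives in both models, for each $\epsilon>0$,
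\[\Prob\big\{|\log Z_n+n\,\partial_\lambda\xi(k,0)|>\epsilon n\ \big|\ Z_n>0\big\}\le Ce^{-cn}.\]

When $\lambda<0$ the weight $Z_n^\lambda$ is unbounded and rewards paths that backtrack. We therefore do not advance one level at a time, but jump between \emph{renewal levels}, which are defined in Section \ref{sec:paths}. Section \ref{sec:neg} shows that $\lambda_c$ is negative and finite. The main step, in Section \ref{sec:gap}, is to show that long stretches without a renewal are exponentially rare under the weighted measure. We cut such a stretch in two and close both halves at bounded cost. This gives a differential inequality for a generating function. In Section \ref{sec:anal} we identify $\xi$ through the leading eigenvalue of an operator that adds one stretch.

Several of the tools have earlier sources. Transfer operators on H\"older spaces are used as in \cite{R,LSW,V}. Measuring a layer by its boundary Harnack constant is the idea of \cite{GLLLL}. The decomposition into irreducible pieces follows Ornstein--Zernike theory \cite{CC,CIV}, and the differential inequality is of the type used in \cite{AN}. Section \ref{sec:neg} adapts the tree and capacity argument of R\'ath \cite{Ra}, together with a renormalization of distances like that of \cite{DRS}. Apart from classical facts, the only result we assume is Theorem \ref{bhp}, which is not needed for Theorem \ref{thmD}.

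\subsection{A word on notation}

We call the discrete model (D) and the Brownian model (B). The letters $c,C$ stand for positive constants that may change between occurrences. They may depend on the model, on $k$ and $\lambda$, and on parameters that have been fixed, but not on levels or configurations. We write $f\asymp g$ if $cg\le f\le Cg$. Finally, $\LL=20\Z$ and $\LL_+=\{20,40,\dots\}$.

\section{Paths and renewal levels}\label{sec:paths}

\subsection{Paths on the cylinder}

The level of a point $x$ is its $\Z$ coordinate in (D), and $\log|x|$ in (B). Let $S_b$ be the set of points of level $b$, let $\sigma_b$ be the uniform probability measure on $S_b$, and let $G_{a,b}$ be the closed region between $S_a$ and $S_b$. Both models are invariant under shifts of the level. Write $\Gamma$ for the union of the entire traces of the $k$ paths. We use the following fact repeatedly.

\begin{itemize}
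\item[(H)] From any point of $S_b$, a path hits $S_{b+1}$ almost surely, and hits $S_{b-1}$ with probability $\rho<1$. Both hitting measures have densities $\asymp1$ with respect to the uniform measures.
\end{itemize}
Here $\rho=(1-p)/p$ in (D) and $\rho=e^{-1}$ in (B).

Let $X$ be a further path. For a closed set $A$, let $u_n^A(x)$ be the probability that $X$, started at $x$, reaches $S_n$ without touching $A$. For $a<n$ define
\[Z_{a,n}(A)=\int u_n^A\,d\sigma_a,\qquad Y_{a,n}(A)=Z_{a,n}(A\cup S_{a-1}),\qquad V_{a,n}(A)=Y_{a+3,n-2}(A),\]
the last for $n-a\ge20$. If $A$ is omitted, then $A=\Gamma$. Thus $Z_n=Z_{0,n}(\Gamma_n)$, and this is non-increasing in $n$.

\begin{lemma}\label{sub}
For $a<b<n$ we have $\sup_{S_a}u_n^A\le CY_{b,n}(A)$. For $a<b<b'<n$ we have $Y_{a,n}(A)\le CY_{a,b}(A)Y_{b',n}(A)$.
\end{lemma}

\begin{proof}
By (H), the endpoint of the $i$-th upcrossing of $X$ from $S_{b-1}$ to $S_b$ has density at most $C\rho^{i}$. After the last such upcrossing before hitting $S_n$, the path goes to $S_n$ without touching $S_{b-1}$. Summing over $i$ gives the first bound. The second follows by the Markov property at $S_b$.
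\end{proof}

Let $N_j$ be the total number of upcrossings from $S_j$ to $S_{j+1}$ made by the $k$ paths. It is a sum of $k$ independent geometric variables. Let $\G_{a,b}$ be the $\sigma$-algebra generated by $\Gamma\cap G_{a,b}$, by the $N_j$ with $a\le j<b$, and by the points at which the paths first hit $S_j$ for $a\le j\le b$. Then $V_{a,n}$ is $\G_{a+2,n-2}$-measurable.

\begin{lemma}\label{cross}
For every $K$ there is $M$ such that $\Prob\{\sum_{j=0}^nN_j>Mn\}\le e^{-Kn}$ for all $n\ge1$. In (D), the same holds for the total number of visits to $G_{0,n}$.
\end{lemma}

\begin{proof}
From its first visit to $S_0$, the successive integer levels of a path form a random walk with bounded steps and positive drift. By Hoeffding's inequality, for large $M$ this walk is at most $n$ at some time after $Mn/k-1$ with probability at most $Ce^{-cMn}$. In (D), the same applies to the level process itself.
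\end{proof}

In (B), fix a level $b$. The \emph{lower segments} of a path are its initial part up to $S_{b-1}$, and then each part from the next visit to $S_{b-2}$ until the following visit to $S_{b-1}$. The \emph{upper segments} run in the same way from $S_{b+2}$ to $S_{b+1}$, and the last one is infinite. In total there are $N_{b-2}$ lower segments and $N_{b+1}$ upper segments. They determine $\G_{-\infty,b-2}$ and $\G_{b+2,\infty}$, respectively.

\begin{lemma}\label{dec}
In (B), if $F_-,F_+\ge0$ are functions of the lower and the upper segments respectively, then
\[\E[F_-F_+;\ N_{b-2}+N_{b+1}\le M]\le C^M\,\E[F_-]\,\E[F_+].\]
\end{lemma}

\begin{proof}
Fix the number of segments of each kind for each path. Let $\mathbf m_-$ and $\mathbf m_+$ be the measures under which the segments are independent Brownian paths started from $\sigma_{b-2}$ and $\sigma_{b+2}$. Here the initial lower segments start from the origin, and $\mathbf m_+$ is restricted to the event that exactly the last segment of each path is infinite. When a segment ends, the next one begins at the exit point from $G_{b-2,b+2}$. There are at most $2^M$ ways to interleave the segments, so by (H) their joint law is at most $C^M\mathbf m_-\otimes\mathbf m_+$. Again by (H), the two marginal laws are at least $c^M\mathbf m_-$ and $c^M\mathbf m_+$.
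\end{proof}

\subsection{Good levels}

Fix an \emph{axis}: the line $\Z\times\{0\}$ in (D), and a ray from the origin in (B). Let $o_b$ be its point on $S_b$. For $M\ge2$, let $\Cone_M$ be the axis in (D), and the closed cone of half-angle $1/M$ about the axis in (B).

Given a closed set $A$, a level $b$ and a bounded measurable $\varphi\ge0$ on $S_{b-1}\cup S_{b+1}$, put
\[H\varphi(x)=\E^x[\varphi(X_\tau);\ X[0,\tau]\cap A=\emptyset],\]
where $\tau$ is the hitting time of $S_{b-1}\cup S_{b+1}$.

\begin{definition}
Level $b$ is \emph{$M$-regular} for $A$ if $o_b\notin A$ and, for all such $\varphi$ and all $x\in S_b$,
\begin{equation}\label{reg}
M^{-1}H\varphi(o_b)\,H1(x)\le H\varphi(x)\le M\,H\varphi(o_b)\,H1(x).
\end{equation}
It is \emph{$M$-good} if $b-3$ and $b+3$ are $M$-regular and $A\cap\Cone_M\cap G_{b-4,b+4}=\emptyset$.
\end{definition}

We need the following case of the boundary Harnack principle of Gao, Li, Li, Liu and Liu.

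\begin{theorem}[{\cite[Theorem 1.5]{GLLLL}}]\label{bhp}
In (B), let $U$ be a domain and $K\subset U$ compact. Almost surely there is a finite constant $C$ such that $u(x)v(y)\le Cu(y)v(x)$ for all $x,y\in K\setminus\Gamma$ and all bounded positive harmonic functions $u,v$ on $U\setminus\Gamma$ that vanish continuously at the regular points of $\Gamma\cap U$.
\end{theorem}

Take $U$ to be the interior of $G_{b-1,b+1}$, and $K=S_b$. Lines are polar, so almost surely $\Gamma\cap U$ misses the axis and all segments with rational endpoints. Hence $U\setminus\Gamma$ is connected, and each $H\varphi$ is positive there or identically zero. The theorem, applied to $H\varphi$ and $H1$, gives \eqref{reg} with a finite random $M$. It follows that in (B)
\begin{equation}\label{eps}
\epsilon_M:=\Prob\{0\mbox{ is not $M$-good for }\Gamma\}\to0\qquad\mbox{as }M\to\infty.
\end{equation}

\begin{lemma}\label{glue}
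If $b$ is $M$-good for $A$, $a\le b-3$ and $n\ge b+4$, then
\[Y_{a,n}(A)\asymp Y_{a,b-2}(A)\,Y_{b+3,n}(A),\]
with constants depending on $M$. In particular $V_{a,n}(A)\asymp V_{a,b}(A)V_{b,n}(A)$ for $a<b<n$ in $\LL$.
\end{lemma}

\begin{proof}
The upper bound is Lemma \ref{sub}. Let $A'=A\cup S_{a-1}$ and $u=u_n^{A'}$. On $S_{b-3}$ we have $u=Hu$ and $H1\ge u_{b-2}^{A'}$. On $S_{b+3}$ we have $u=Hu$ and $H1\le1$. Regularity of these two levels therefore gives, respectively,
\begin{equation}\label{halves}
Y_{a,n}(A)\ge M^{-1}u(o_{b-3})\,Y_{a,b-2}(A),\qquad u(o_{b+3})\ge M^{-1}\sup_{S_{b+3}}u\ge M^{-1}Y_{b+3,n}(A).
\end{equation}
Finally $u(o_{b-3})\ge c\,u(o_{b+3})$, by Harnack's inequality in the cone or by walking along the axis.
\end{proof}

\subsection{Renewal levels}

In (B), let $\Delta_b$ be the closed hemisphere of $S_b$ opposite to $o_b$. In (D), fix $y_*\in\T\setminus\{0\}$ and let $\Delta_b=\{(b,y_*)\}$.

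\begin{definition}
A level $b\in\LL$ is a \emph{renewal level} if it is $M_0$-good for $\Gamma$, and each path first hits $S_b$ in $\Delta_b$ and never visits $S_{b-1}$ afterwards. We call this event $R_b$.
\end{definition}

Note that $R_b\in\G_{b-4,b+4}$. The constant $M_0$ is chosen as follows. In (B), by \eqref{eps} and polarity of the axis, we can take it so large that
\begin{equation}\label{pos}
\Prob\big(R_0\cap R_{20}\cap\{\Gamma\cap\Cone_{M_0}\cap G_{-4,24}=\emptyset\}\big)>0.
\end{equation}
In (D), we take it so large that $b$ is $M_0$-good when $\Gamma\cap G_{b-4,b+4}$ is a segment of the line $\Z\times\{y_*\}$. This is possible because $\T\setminus\{y_*\}$ is connected, and then \eqref{pos} holds as well.

Split each path at its first visit to $S_b$ into a past and a future. Then $R_b=R_b^-\cap R_b^+$. The event $R_b^-$ says that the pasts end in $\Delta_b$, avoid $\Cone_{M_0}\cap G_{b-4,b+4}$, and make $b-3$ an $M_0$-regular level. The event $R_b^+$ says that the futures avoid $S_{b-1}$ and the same part of the cone, and make $b+3$ an $M_0$-regular level. Write $\Prob^{\x}$ for the law of $k$ paths started from $\x$.

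\begin{lemma}\label{ren}
Let $F\ge0$ be a function of the paths after their first visits to $S_{b+1}$, and let $E$ be the event that they avoid $S_{b-1}\cup\Cone_{M_0}$ until then. Then $\E^{\x}[F;E]\asymp\E^{\x'}[F;E]$ for $\x,\x'\in\Delta_b^k$. Consequently $\Prob^{\x}(R_b^+)\asymp1$ on $\Delta_b^k$, and
\begin{equation}\label{factor}
\E[F_-F_+;R_b]\asymp\E[F_-;R_b]\,\E[F_+;R_b]
\end{equation}
whenever $F_-\ge0$ is $\G_{-\infty,b-2}$-measurable and $F_+\ge0$ is $\G_{b+2,\infty}$-measurable.
\end{lemma}

\begin{proof}
The first claim is trivial in (D). In (B) it is Harnack's inequality in the interior of $G_{b-1,b+1}\setminus\Cone_{M_0}$, applied to each starting point. Now $R_b^+$ is the intersection of $E$ with an event of the paths after $S_{b+1}$. On $R_b$, the variable $F_+$ is a function of those paths, and $F_-$ is a function of the pasts. The other claims follow from the Markov property and $\Prob(R_b)>0$.
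\end{proof}

\section{Negative moments}\label{sec:neg}

Let $\I=\R$ in (D), and $\I=(\lambda_c,\infty)$ in (B).

\begin{proposition}\label{moments}
In (B), $\lambda_c$ does not depend on $k$ and $-\infty<\lambda_c<0$. In both models, if $\lambda\in\I$, then $\E[V_{0,n}^\lambda]\le C^n$ for all $n\in\LL_+$.
\end{proposition}

In (D), if $V_{0,n}>0$, then there is a crossing of at most $|\T|n$ steps. Hence $c^n\le V_{0,n}\le1$, and the bound follows. The rest of this section concerns (B).

\subsection{Preparation lemmas}

Consider a cubic grid whose \emph{cells} are colored black or white. Let $t_j=2^{j+10}$, $\ell_0=1$ and $\ell_{j+1}=t_j\ell_j$. Partition the grid into nested \emph{$j$-cubes} of $\ell_j^3$ cells. A $(j+1)$-cube is black if it contains at least two black $j$-cubes, and is white otherwise. In this section $m\ge m_0$ is a power of two, where $m_0$ is a large power of two. Define $J$ by $\log m\le2^J<2\log m$, so that $\ell_J=m^{o(1)}$.

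A \emph{witness} in a $J$-cube is a set of $2^J$ cells obtained by choosing two of its $(J-1)$-cubes, then two $(J-2)$-cubes in each of these, and so on. Every black $J$-cube has a witness made of black cells. The number of witnesses in a $J$-cube is at most
\begin{equation}\label{count}
\prod_{j<J}t_j^{3\cdot2^{J-j}}\le C^{2^J}.
\end{equation}
A witness has at most $2^j$ cells in any $j$-cube. Identify cells with their centers and measure distance in cells. Then every cell $z$ of a witness $\Sigma$ satisfies
\begin{equation}\label{pot}
\sum_{z'\in\Sigma\setminus\{z\}}|z-z'|^{-1}\le\sum_{j<J}27\cdot2^{j+1}/\ell_j\le C.
\end{equation}

\begin{lemma}\label{small}
There is $\epsilon>0$ such that $\E[Z_{0,n}(\Gamma)^{-\epsilon}]\le C^n$ for all $n\ge1$. Also $Z_{0,n}(\Gamma)>0$ almost surely.
\end{lemma}

\begin{proof}
Let $D(x,y)$ be the infimum of $\int|dz|/\dist(z,\Gamma)$ over curves from $x$ to $y$. For $r\in\Z$, divide $Q_r=2^r[1,5)^3$ into $m^3$ cells of side $\delta=2^{r+2}/m$. For a cell $z$, let $E_z$ be the closed $\eta\delta$-neighborhood of its twelve edges, where the small constant $\eta$ will be chosen in Step 2. Color $z$ black if $\Gamma$ meets $E_z$. The \emph{base point} of a cell is its corner with the smallest coordinates. Call $(r,m)$ \emph{blocked} if, in some coordinate direction, more than a fraction $10^{-3}$ of the rows of $J$-cubes contain a black $J$-cube.

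\medskip\noindent\emph{Step 1. If $(r,m)$ is not blocked, then there is a set $\Lambda_{r,m}$, containing at least $99\%$ of the base points, whose $D$-diameter is at most $Cm/\eta$.}

In each white $(j+1)$-cube select a white $j$-cube: the one at the lowest corner or, if that one is black, a neighbor of it. Iterating the selection assigns to each white cube the base point of a white cell, which we call its mark. Let $D_j$ be the largest $D$-distance between the marks of two white $j$-cubes with a common face. Then $D_0\le1/\eta$. Two adjacent white $(j+1)$-cubes form a box of $j$-cubes of which at most two are black. Deleting two vertices from a box in $\Z^3$ with sides at least $3$ increases the remaining graph distances by at most a constant. Hence $D_{j+1}\le(t_j+C)D_j$. Since $\sum1/t_j<\infty$, we get $D_j\le C\ell_j/\eta$.

In a white $J$-cube, a fraction at least $1-\sum t_j^{-3}\ge0.999$ of the cells are white and lie in white $j$-cubes for all $j\le J$. Their base points are within $D$-distance $C\sum_{j<J}t_jD_j\le C\ell_J/\eta$ of the mark of the $J$-cube. Two independent uniform $J$-cubes are joined along three rows, each of which is uniform in its direction. So some $J$-cube is joined to a fraction at least $0.997$ of all $J$-cubes by chains of at most $3m/\ell_J$ white $J$-cubes. This proves the claim.

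\medskip\noindent\emph{Step 2. If $\eta$ is small, then for every set $\mathcal R$ of integers in $[-5,2n]$ that are congruent modulo $4$, and every choice of $(m_r)$,}
\begin{equation}\label{blocked}
\Prob\{(r,m_r)\mbox{ is blocked for all }r\in\mathcal R\}\le k2^n\exp\Big(-\sum_{r\in\mathcal R}m_r\Big).
\end{equation}

Suppose $(r,m)$ is blocked, and let $a$ be a power of two with $m2^{-J}\le a^2<4m2^{-J}$. Partition the rows in the relevant direction into $a\times a$ arrays with a spacing of $m/a$ cells. In one of these arrays, $\lceil a^2/1000\rceil$ rows contain a black $J$-cube. Choose one black witness in each of these rows. The union of the witnesses has between $m/1000$ and $4m$ cells. It satisfies \eqref{pot} with a larger constant, since the other rows contribute at most $C2^J(a/m)a\le C$ to the sum. Keep only the cells in the most popular residue class of $\Z^3$ modulo $3$, and call the result $\Sigma_r$. Then $cm\le|\Sigma_r|\le4m$. By \eqref{count} and $a^2\log m\le4m$, the number of possible sets $\Sigma_r$ is at most $27(m^3C^{2^J})^{a^2}\le C^m$. None of these constants depends on $\eta$.

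Fix possible sets $\Sigma_r$ for $r\in\mathcal R$, and let $\Sigma$ be their union. The capacity of $E_z$ is $\kappa\delta_z$, where $\delta_z$ is the side of $z$. Since segments are polar, $\kappa\to0$ as $\eta\to0$. Let $q(z,z')$ be the largest probability of hitting $E_{z'}$ from a point of $E_z$. For distinct $z,z'\in\Sigma$ we have $q(z,z')\le C\kappa\delta_{z'}/|z-z'|$, where the distance is now Euclidean. Thus, for $z\in\Sigma_r$,
\[\sum_{z'\in\Sigma_{r'}\setminus\{z\}}q(z,z')\le C\kappa\min(1,2^{r'-r}).\]
Put $w=2^{-r/2}$ on $\Sigma_r$. Then $\sum_{z'\ne z}q(z,z')w(z')\le C\kappa w(z)$, and the corresponding sum from the origin is at most $C\kappa$. Also $w\ge2^{-n}$. Summing over the order of the visits, we find that one path meets at least $t$ of the sets $E_z$ with probability at most $2^n(C\kappa)^t$. If all of $\Sigma$ is black, then some path meets at least $|\Sigma|/k$ of them. A union bound over $\Sigma$ gives \eqref{blocked} once $\kappa$ is small enough.

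\medskip\noindent\emph{Step 3. Conclusion.}
Let $m_r^*$ be the largest $m$ for which $(r,m)$ is blocked, or $m_0$ if there is none. By \eqref{blocked} it is finite almost surely, and $\E\exp(\frac12\sum m_r^*)\le C^n$ when the sum runs over one residue class in $[-5,2n]$. By H\"older's inequality,
\begin{equation}\label{expm}
\E\exp\Big(\frac18\sum_{r=-5}^{2n}m_r^*\Big)\le C^n.
\end{equation}
Whenever these sets are defined, $\Lambda_{r,m}$ meets both $\Lambda_{r,2m}$ and $\Lambda_{r+1,2m}$. Indeed, in either case the two grids share at least $(3/4)^3m^3$ base points, and at most $0.09m^3$ of them are missing from one of the two sets. So we can pass from $\Lambda_{r,2m_r^*}$ to $\Lambda_{r+1,2m_{r+1}^*}$ by refining the grid, changing cube, and coarsening the grid. This costs a $D$-distance of at most $C(m_r^*+m_{r+1}^*)$. Hence there are $x\in Q_{-5}$ and $y\in Q_{2n}$ with $D(x,y)\le C\sum m_r^*$. Note that $|x|<e^{-1}$ and $|y|>e^n$.

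Let $u=u_n^\Gamma$. Follow a curve from $x$ to $y$ until the first point $z$ with $\dist(z,S_n)\le\frac12\dist(z,\Gamma)$. There $u(z)\ge c$, and before that point Harnack's inequality gives $|\nabla\log u|\le C/\dist(\cdot,\Gamma)$. Together with (H), this gives $Z_{0,n}(\Gamma)\ge cu(x)\ge ce^{-CD(x,y)}$. The lemma follows from \eqref{expm}.
\end{proof}

\begin{lemma}\label{many}
There are $c>0$ and an integer $\nu$ such that the following holds for all large $m$. If $\Gamma'$ is the union of $\nu m$ independent Brownian paths from $\sigma_0$ to $S_3$, then $Z_{0,3}(\Gamma')\le e^{-cm}$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Use cells of side $1/m$, and consider only the $J$-cubes that meet $G_{1,2}$. This time, color a cell white if the part of $\Gamma'$ in the concentric cube of side $3/m$ has capacity at least $c_0/m$. A Brownian trace has positive capacity \cite{DEK}. By scaling, we can therefore choose $c_0$ so that a path which hits a cell makes it white with probability at least $1/2$.

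Spread a mass $1/m$ uniformly over each cell of a witness. By \eqref{pot} the resulting potential is bounded, so the witness has capacity at least $c2^J/m$. Each path thus hits it with probability at least $c2^J/m$, and it is entirely black with probability at most $\exp(-c\nu2^J)$. There are at most $Cm^3C^{2^J}$ witnesses. So for large $\nu$, all the $J$-cubes are white with probability at least $1/2$. Assume that they are.

Subdivide white cubes repeatedly and leave black ones whole. This gives a tiling by black cubes and white cells. A curve that crosses $G_{1,2}$ meets a chain of distinct tiles from $S_1$ to $S_2$, each touching the next. Let $s\ge m$ be the sum of their sides, measured in cells. The polygonal line through their centers has length at most $s$ in the supremum norm, so it meets at most $54s/\ell_{j+1}$ of the $(j+1)$-cubes. Each of these contains at most one black tile of side $\ell_j$. Black tiles thus contribute at most $54s\sum1/t_j<s/2$ to $s$, and the curve meets at least $m/2$ white cells.

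From any point of a white cell, $X$ hits $\Gamma'$ before moving a distance $10/m$ with probability at least $c$. Such a run meets a bounded number of cells. So $X$ must survive at least $cm$ successive runs, and the strong Markov property finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{moments}}

Since $Z_n\ge Z_{0,n}(\Gamma)$, Lemma \ref{small} gives $\lambda_c<0$.

From $S_n$, a path reaches $S_{-1}$ before $S_{n+1}$ with probability at least $ce^{-n}$, and it then hits $S_0$ with density at least $c$. Let $\Gamma'$ be the union of $j$ independent paths from $\sigma_0$ to $S_n$. Making $W^1$ perform $j$ trips from $S_0$ to $S_n$, we get for $\lambda<0$ and any number $k$ of paths
\begin{equation}\label{trips}
\E[Z_{n+1}^\lambda]\ge(ce^{-n})^j\,\E[Z_{0,n}(\Gamma')^\lambda].
\end{equation}
Take $n=3$ and $j=\nu m$, and let $m\to\infty$. Lemma \ref{many} shows that $\E[Z_4^\lambda]=\infty$ if $\lambda$ is sufficiently negative. Hence $\lambda_c>-\infty$.

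Next use \eqref{trips} with one path on the left and $j=k$. By Lemma \ref{sub}, $Z_{0,n}(\Gamma')\le CY_{1,n}(\Gamma')$. The variable $Y_{1,n}(\Gamma')$ has the law of $Y_{1,n}(\Gamma_n)$ for $k$ paths, which is stochastically smaller than $Z_{n-1}$. So the threshold for $k$ paths is at most the threshold for one path. The converse holds by monotonicity.

It remains to bound $\E[V_{0,n}^\lambda]$ for $\lambda_c<\lambda<0$. By Lemma \ref{sub}, $V_{0,n}\ge cZ_{0,n-2}(\Gamma)$, and the latter is a function of the lower segments at level $n$. Compare these segments with those of the paths stopped at $S_{n+t}$. By (H), stopping lowers the return density from $S_{n-1}$ to $S_{n-2}$ by at most $C\rho^t$, and it raises the probability of no return. Hence, for large $t$,
\[\E[Z_{0,n-2}(\Gamma)^\lambda]\le\E\big[Z_{0,n-2}(\Gamma_{n+t})^\lambda(1+C\rho^t)^{N_{n-2}}\big]\le\E\big[Z_{n+t}^\lambda(1+C\rho^t)^{N_{n-2}}\big].\]
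Choose $\lambda'\in(\lambda_c,\lambda)$ and apply H\"older's inequality with exponent $\lambda'/\lambda$. Since $N_{n-2}$ has an exponential tail, the right side is at most $C^n$ for a large fixed $t$.\hfill$\square$

\section{Stretches without renewal levels}\label{sec:gap}

Fix $\lambda\in\I$. For $a<n$ in $\LL$ and $\alpha,\beta\in\{0,1\}$, let $B_{a,n}^{\alpha\beta}$ be the event that there is no renewal level strictly between $a$ and $n$, that $R_a$ holds if $\alpha=1$, and that $R_n$ holds if $\beta=1$. Put
\[g_n^{\alpha\beta}=\E[V_{0,n}^\lambda;B_{0,n}^{\alpha\beta}],\qquad\hat g^{\alpha\beta}(\lambda,s)=\sum_{n}g_n^{\alpha\beta}e^{sn}.\]
Indices of $g$ always range over $\LL_+$. The goal of this section is the following result.

\begin{proposition}\label{gap}
There is $s_*=s_*(\lambda)\in(-\infty,\infty]$ such that all four series converge for $s<s_*$, and $\hat g^{11}(\lambda,s)\to\infty$ as $s\uparrow s_*$.
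\end{proposition}

\subsection{Preliminary estimates}

Let $M\ge M_0$. In (B), call $b\in\LL$ \emph{$M$-tame} if it is $M$-good and $N_{b-2}+N_{b+1}\le M$. In (D), call it $M$-tame if the paths make at most $M$ visits to $G_{b,b+1}$.

\begin{lemma}\label{tame}
For every $K$ there is $M$ such that, with probability at least $1-Ce^{-Kn}$, at least $n/200$ levels in $\LL\cap[n/3,2n/3]$ are $M$-tame.
\end{lemma}

\begin{proof}
For large $n$ there are at least $n/70$ candidate levels. In (D) the claim follows from Lemma \ref{cross}. In (B), call $b$ light if $\sum_{j=b-2}^{b+11}N_j\le M_1$. By Lemma \ref{cross} we can fix $M_1$ so that, outside an event of probability $e^{-Kn}$, all but $n/1000$ of the candidates are light.

Given $t$ candidates, apply Lemma \ref{dec} at level $b+10$ for each of them in increasing order. The probability that all of them are light and none is $M$-good is then at most $(C^{M_1}\epsilon_M)^t$. Take $t=\lceil n/200\rceil$ and sum over the at most $2^n$ sets of candidates. By \eqref{eps}, the sum is at most $e^{-Kn}$ for large $M\ge M_1$.
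\end{proof}

\begin{lemma}[Cutting inequality]\label{cut}
For every $M\ge M_0$ there are $C$ and $\ell$ such that, for all $0<b<n$ in $\LL$,
\[\E[V_{0,n}^\lambda;\ B_{0,n}^{\alpha\beta},\ b\mbox{ is $M$-tame}]\le C\sum_{b\le i\le b+\ell}g_i^{\alpha1}\sum_{n-b\le j\le n-b+\ell}g_j^{1\beta}.\]
\end{lemma}

The two models need different proofs.

\subsection{Cutting Brownian paths}

Let $E^-$ be the event that $N_{b-2}\le M$, that $b-3$ is $M$-regular, and that the lower segments avoid $\Cone_M\cap G_{b-4,b+4}$. Define $E^+$ in the same way from $N_{b+1}$, the level $b+3$ and the upper segments. By Lemmas \ref{glue} and \ref{dec}, the left side in Lemma \ref{cut} is at most
\begin{equation}\label{two}
C\,\E[V_{0,b}^\lambda;B_{0,b}^{\alpha0}\cap E^-]\ \E[V_{b,n}^\lambda;B_{b,n}^{0\beta}\cap E^+].
\end{equation}

Condition on lower segments that satisfy $E^-$. The rest of the paths consists of at most $M$ independent parts. Some are bridges from $S_{b-1}$ to a given first hitting point of $S_{b-2}$. The other $k$ start on $S_{b-1}$ and are conditioned to avoid $S_{b-2}$. All the given endpoints lie outside $\Cone_M$.

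The exit density of the domain $G_{b-2,b}\setminus\Cone_{2M}$, from $S_{b-1}\setminus\Cone_M$ to $(S_{b-2}\cup S_b)\setminus\Cone_M$, is bounded below. Therefore each bridge stays in this domain with probability at least $c$, and each final part reaches $\Delta_b$ inside this domain with density at least $c$. By \eqref{pos}, it follows that with conditional probability at least $c$ the event $R_{b+20}$ occurs and $\Gamma$ avoids $\Cone_{2M}\cap G_{b-4,b+24}$.

In that case $V_{0,b+20}\asymp V_{0,b}$. The upper bound is clear. The lower bound is the first part of \eqref{halves}, since $X$ can follow the cone from $o_{b-3}$. According to whether $b$ is a renewal level or not, the configuration now belongs to $B_{0,b}^{\alpha1}$ or to $B_{0,b+20}^{\alpha1}$. So the first expectation in \eqref{two} is at most $C(g_b^{\alpha1}+g_{b+20}^{\alpha1})$.

Now condition on upper segments that satisfy $E^+$. The remaining parts run from the origin, or from $S_{b+1}$, to given first hitting points of $S_{b+2}$. Use \eqref{pos} for the initial parts up to $S_b$, and the exit density of $G_{b-1,b+2}\setminus\Cone_{2M}$ for the rest. With conditional probability at least $c$, the event $R_{b-20}$ occurs and $\Gamma$ avoids $\Cone_{2M}\cap G_{b-24,b+4}$. Then $V_{b-20,n}\asymp V_{b,n}$, by Lemma \ref{sub}, Harnack's inequality in the cone and the second part of \eqref{halves}. So the second expectation in \eqref{two} is at most $C(g_{n-b}^{1\beta}+g_{n-b+20}^{1\beta})$. This proves Lemma \ref{cut} in (B).\hfill$\square$

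\subsection{Cutting random walk paths}

On the discrete cylinder a tame level need not be good, and $X$ may be forced to cross it several times. For $\lambda<0$, the two halves must together retain the cost of all these crossings.

Call a site \emph{vacant} if it is not in $\Gamma$. The weight of a finite path is the product of its transition probabilities. The Green function of the walk is bounded. Hence $V_{0,n}$ is comparable to the total weight of the \emph{crossings}, that is, of the vacant paths in $G_{3,n-2}$ from $S_3$ to $S_{n-2}$. We also use that $\T$ has no cut vertex.

\medskip\noindent\emph{Step 1. Factoring the weight.}
The \emph{lower clusters} and \emph{upper clusters} are the components of the vacant set in $G_{3,b}$ and in $G_{b+1,n-2}$. For $y,y'\in\T$, let $w_-(y,y')$ be the total weight of the vacant paths in $G_{3,b}$ from $(b,y)$ to $(b,y')$. Let $w_-(*,y)$ be the total weight of those from $S_3$ to $(b,y)$. Define $w_+(y,y')$ and $w_+(y,*)$ likewise in $G_{b+1,n-2}$, using the levels $b+1$ and $n-2$. For a sequence $\y=(y_1,\dots,y_{2m+1})$ of distinct points of $\T$, put
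\[U^-_{\y}=w_-(*,y_1)\prod_{i=1}^mw_-(y_{2i},y_{2i+1}),\qquad U^+_{\y}=w_+(y_{2m+1},*)\prod_{i=1}^mw_+(y_{2i-1},y_{2i}).\]
We reset $U^-_{\y}$ to zero unless the lower clusters at $y_1,y_3,\dots,y_{2m+1}$ are distinct and only the first of them meets $S_3$. We reset $U^+_{\y}$ to zero unless the upper clusters at these points are distinct and only the last of them meets $S_{n-2}$. Then
\begin{equation}\label{split}
V_{0,n}^\lambda\le C\sum_{\y,\y'}(U^-_{\y})^\lambda(U^+_{\y'})^\lambda,
\end{equation}
where the sum is over sequences of length one if $\lambda\ge0$, and over $\y=\y'$ if $\lambda<0$.

For $\lambda\ge0$, this follows by splitting a crossing at its first visit to $S_b$ and its last visit to $S_{b+1}$. For $\lambda<0$ and $V_{0,n}>0$, take a crossing with the fewest steps between $S_b$ and $S_{b+1}$, and let $\y$ list the positions of these steps. By minimality $U^-_{\y}U^+_{\y}>0$. Concatenating paths gives $V_{0,n}\ge cU^-_{\y}U^+_{\y}$, and \eqref{split} follows.

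\medskip\noindent\emph{Step 2. Skeletons.}
The \emph{skeleton} on $G_{b,b'}$ consists of the $k$ sequences of successive visits to this region. Given the skeleton, the parts of the paths below and above the region are independent. Call two skeletons with bottom level $b$ \emph{equivalent} if, for each path, they have the same first entry and the same list of pairs of consecutive entries on $S_b$, and if they occupy the same sites of $S_b$. By the Markov property, equivalent skeletons give the same conditional law on $\G_{-\infty,b}$.

Let $\chi$ be a skeleton on $G_{b,b+1}$ with at most $M$ entries. Up to a shift, there are finitely many triples $(\chi,\y,\y')$. Discard those for which the term in \eqref{split} always vanishes, whatever $b$ and $n$ are. For each of the others, fix a \emph{reference configuration}, with its own values of $b$ and $n$, in which the skeleton is $\chi$ and the term is positive. By conditional independence, it suffices to prove
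\begin{equation}\label{half}
\E[(U^-_{\y})^\lambda;B_{0,b}^{\alpha0}\mid\chi]\le C\sum_{b\le i\le b+\ell}g_i^{\alpha1}
\end{equation}
and its mirror image for $U^+_{\y'}$. The constants may depend on the triple.

In Step 3 we find $\ell\in\LL_+$ and a skeleton $\hat\chi$ on $G_{b,b+\ell+4}$, depending only on the triple, with these properties. It has positive probability and is equivalent to $\chi$. It forces $R_{b+\ell}$. Finally, under $\hat\chi$ we have $V_{0,b+\ell}\asymp U^-_{\y}$ whenever $U^-_{\y}>0$.

Given such a skeleton, the left side of \eqref{half} is at most $C\E[V_{0,b+\ell}^\lambda;B_{0,b}^{\alpha0}\cap R_{b+\ell}]$. Let $i$ be the first renewal level in $[b,b+\ell]$. If $V_{0,b+\ell}>0$, then $V_{0,b+\ell}\asymp V_{0,i}$ by Lemma \ref{glue}, because a positive crossing probability over at most $\ell$ levels is bounded below. This gives \eqref{half}.

\medskip\noindent\emph{Step 3. Construction of $\hat\chi$.}
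We first describe how to \emph{close} a configuration above a vacant site $(a,y)$. Keep everything on the levels up to $a$. Replace each finite excursion above level $a$ by a path in the connected set $S_{a+1}\setminus\{(a+1,y)\}$. Let the $k$ final excursions cover this set and gather at one site. Then let them climb together to the line $\Z\times\{y_*\}$, leaving vacant a path from $(a+1,y)$ to the axis.

This last step is possible for the following reason. On a connected graph with at least three vertices and no cut vertex, two tokens can be moved one at a time, without meeting, from any pair of distinct vertices to any other. We use one level for each move. Finally let the walks go straight up, for long enough to create a renewal level.

If $\y=(y)$, we close above $(b,y)$. Every crossing then first enters level $b+1$ from $(b,y)$, and so $V_{0,b+\ell}\asymp w_-(*,y)$.

Now suppose that $\y$ has length at least three, so that $\y'=\y$, and consider the reference configuration. Any two of the $y_i$ lie in different lower clusters or in different upper clusters. Hence no path in $\T$ that joins two of them is vacant on both levels $b$ and $b+1$. This has two consequences. First, no two of the $y_i$ are adjacent. Second, every component $F$ of $\T\setminus\{y_1,\dots,y_{2m+1}\}$ contains a point that is occupied on level $b$ or on level $b+1$. Indeed, $F$ is adjacent to at least two of the $y_i$, because $\T$ has no cut vertex.

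Insert a new level between $b$ and $b+1$, and extend the vertical steps of the walks through it. These steps do not occur at any $y_i$. For each component $F$, add a detour from an occupied site just below or above $F$. The detour steps onto the new level, covers $F$, and returns to the same site. The vacant sites of the new level are now exactly the $y_i$, and we call them holes. Close the configuration above a site of the last upper cluster on its top level. Let $\hat\chi$ be the resulting skeleton. It is equivalent to $\chi$.

Complete $\hat\chi$ by any lower configuration with $U^-_{\y}>0$. The clusters adjacent to the holes then form a chain, alternately lower and upper, in which consecutive clusters are linked by a single hole. Only the first cluster of the chain meets $S_3$, and only the last one leads upwards. So a crossing reaches the holes for the first time in the order $y_1,y_2,\dots$. Split it at these first visits, and at the last visit to each hole before the first visit to the next. Since the Green function is bounded, we get $V_{0,b+\ell}\le CU^-_{\y}$. Concatenation with fixed paths in the upper clusters gives the reverse bound.

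The construction is purely combinatorial, and its constants depend only on finitely many fixed skeletons. Reflecting the levels and reversing the paths therefore proves the mirror image of \eqref{half} as well. This proves Lemma \ref{cut} in (D).\hfill$\square$

\subsection{Proof of Proposition \ref{gap}}

Fix $K$. Since $\I$ is open, $\kappa\lambda\in\I$ for some $\kappa>1$. By Proposition \ref{moments} and H\"older's inequality, we can choose $M$ so that the exceptional event of Lemma \ref{tame} contributes at most $Ce^{-Kn}/n$ to $g_n^{\alpha\beta}$. Summing Lemma \ref{cut} over $b\in\LL\cap[n/3,2n/3]$ gives
\begin{equation}\label{conv}
n\,g_n^{\alpha\beta}\le C\sum_{\substack{i,j\le n\\ n\le i+j\le n+2\ell}}g_i^{\alpha1}g_j^{1\beta}+Ce^{-Kn}.
\end{equation}
Here the finitely many $n<3\ell$ are absorbed in the last term. Let $f_t^{\alpha\beta}(s)=\sum_{n\le t}g_n^{\alpha\beta}e^{sn}$. For $|s|\le K-1$, inequality \eqref{conv} gives
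\begin{equation}\label{ode}
\frac{d}{ds}f_t^{\alpha\beta}\le C\big(1+f_t^{\alpha1}f_t^{1\beta}\big),
\end{equation}
with $C$ independent of $t$.

Take $\alpha=\beta=1$. Since $K$ is arbitrary, $\arctan f_t^{11}$ is locally Lipschitz in $s$, uniformly in $t$. Hence $s\mapsto\hat g^{11}(\lambda,s)$ is continuous as a map into $[0,\infty]$. By Proposition \ref{moments}, all four series converge for very negative $s$. Let $s_*$ be the abscissa of convergence of $\hat g^{11}$. Then $\hat g^{11}\to\infty$ as $s\uparrow s_*$, by continuity if $s_*<\infty$, and because $g_{20}^{11}>0$ if $s_*=\infty$.

For $s<s_*$, inequality \eqref{ode} is a linear inequality for $f_t^{01}$ and for $f_t^{10}$, with coefficients that are locally bounded uniformly in $t$. By Gronwall's lemma, $\hat g^{01}$ and $\hat g^{10}$ are finite there. One more use of \eqref{ode} gives the same for $\hat g^{00}$.\hfill$\square$

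\section{Analyticity of intersection exponents}\label{sec:anal}

\subsection{The operator}

A \emph{piece} $\gamma$ is a $k$-tuple of paths started in $\Delta_0$ and stopped on first reaching a level $n=|\gamma|\in\LL_+$, such that:
\begin{itemize}
\item the paths end in $\Delta_n$, and avoid $S_{-1}$ and $\Cone_{M_0}\cap(G_{-4,4}\cup G_{n-4,n})$;
\item the levels $3$ and $n-3$ are $M_0$-regular for their trace;
\item no level strictly between $0$ and $n$ is a renewal level for these stopped paths;
\item the value $V(\gamma)$ of $V_{0,n}$ on their trace is positive.
\end{itemize}
Thus $B_{0,n}^{11}\cap\{V_{0,n}>0\}$ occurs exactly when $R_0^-$ and $R_n^+$ occur and the paths in between form a piece. For $\x\in\Delta_0^k$, let $P_{\x}$ be the measure on pieces obtained by restricting the law of the paths from $\x$ to $S_n$, and summing over $n$.

Let $\Omega$ be the set of finite nonempty concatenations $\omega$ of shifted pieces. Write $|\omega|$ for the top level of $\omega$, and $V(\omega)$ for the value of $V_{0,|\omega|}$ on its trace. Write $\x(\omega)$ for its endpoints, shifted back to $\Delta_0^k$. By Lemma \ref{ren},
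\begin{equation}\label{K}
\mbox{the laws of }(|\gamma|,V(\gamma),\x(\gamma))\mbox{ under }P_{\x},\ \x\in\Delta_0^k,\mbox{ are uniformly comparable.}
\end{equation}
The same lemma gives, uniformly in $\x$ and $s$,
\begin{equation}\label{mass}
\int e^{s|\gamma|}V(\gamma)^\lambda\,P_{\x}(d\gamma)\asymp\hat g^{11}(\lambda,s).
\end{equation}
The level at which two pieces join is $M_0$-good. So Lemma \ref{glue} gives
\begin{equation}\label{qm}
V(\omega\omega')\asymp V(\omega)V(\omega').
\end{equation}

Write $\omega=_m\omega'$ if $\x(\omega)=\x(\omega')$ and the last $m$ pieces of $\omega$ and $\omega'$ exist and agree. For a piece $\gamma$ starting at $\x(\omega)$, put
\[\phi(\omega,\gamma)=\log\frac{V(\omega\gamma)}{V(\omega)}.\]

\begin{lemma}\label{memory}
There is $\theta\in(0,1)$ such that $|\phi(\omega,\gamma)-\phi(\omega',\gamma)|\le C\theta^m$ whenever $\omega=_m\omega'$.
\end{lemma}

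\begin{proof}
By \eqref{qm} we may assume that $m$ is large. Let $|\omega|=r_0>r_1>\dots>r_m$ be the levels that bound the last $m$ pieces. For $j<m$, the level $b_j=r_j-3$ is $M_0$-regular. Let $A$ be the union of $S_2$ and the trace of $\omega\gamma$. Put $u=u^A_{r_0+|\gamma|-2}$ and $v=u^A_{r_0-2}$, so that $e^\phi=\int u\,d\sigma_3/\int v\,d\sigma_3$.

Let $[\alpha_j,\beta_j]$ be the smallest interval such that $\alpha_jv\le u\le\beta_jv$ on $S_{b_j}$. By the Markov property, these inequalities hold on all lower levels too. By \eqref{reg}, $u$ and $v$ are positive at each $o_{b_j}$, and $\beta_0\le M_0^4\alpha_0$.

If $f$ is either $u-\alpha_jv$ or $\beta_jv-u$, then \eqref{reg} gives
\[f\ge M_0^{-2}\,\frac{f(o_{b_{j+1}})}{v(o_{b_{j+1}})}\,v\qquad\mbox{on }S_{b_{j+1}}.\]
The two ratios add up to $\beta_j-\alpha_j$. Hence $\beta_{j+1}-\alpha_{j+1}\le(1-M_0^{-2})(\beta_j-\alpha_j)$. Take $j=\lfloor m/2\rfloor$ and $o=o_{b_j}$. Both $e^\phi$ and $u(o)/v(o)$ lie in $[\alpha_j,\beta_j]$, so their logarithms differ by at most $C(1-M_0^{-2})^j$.

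Paths of $X$ that descend to level $r_m+2$ contribute at most $\rho^m\sup_{S_{b_j}}u\le M_0\rho^mu(o)$ to $u(o)$. The same holds for $v$. The other paths contribute equally for $\omega$ and for $\omega'$, after a shift. So the two values of $\log(u(o)/v(o))$ differ by at most $C\rho^m$.
\end{proof}

For $f:\Omega\to\mathbb C$ let
\[|f|_\theta=\sup\{\theta^{-m}|f(\omega)-f(\omega')|:\ m\ge0,\ \omega=_m\omega'\}.\]
Let $\mathcal B$ be the Banach algebra of measurable functions with $\|f\|=\|f\|_\infty+|f|_\theta<\infty$. Define
\[T_{\lambda,s}f(\omega)=\int e^{s|\gamma|+\lambda\phi(\omega,\gamma)}f(\omega\gamma)\,P_{\x(\omega)}(d\gamma).\]

\subsection{Analyticity of the operator}

\begin{proposition}\label{opanal}
If $\lambda\in\I$ and $s<s_*(\lambda)$, then $T$ is analytic in a complex neighborhood of $(\lambda,s)$, as a map into the bounded operators on $\mathcal B$. The set of such pairs $(\lambda,s)$ is open.
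\end{proposition}

\begin{proof}
The set where $\hat g^{11}$ is finite is convex, by H\"older's inequality. It contains $(\lambda,s')$ for some $s'>s$. It also contains $(\lambda',s'')$ for some $\lambda'<\lambda$ and a very negative $s''$. Hence $\hat g^{11}(\lambda-\epsilon,s+\epsilon)<\infty$ for some $\epsilon>0$. Since $V\le1$, this proves the last claim.

For fixed $\gamma$, on the set of $\omega$ to which $\gamma$ can be attached, the function $\phi(\cdot,\gamma)-\log V(\gamma)$ has norm at most $C$, by \eqref{qm} and Lemma \ref{memory}. On the same set, $\omega\mapsto f(\omega\gamma)$ has norm at most $\|f\|$. Expand $T_{\lambda+z,s+z'}$ in powers of $z$ and $z'$. For $|z|,|z'|\le\epsilon$, the coefficient of $z^iz'^j$ has operator norm at most
\[C\sup_{\x}\int\frac{(C+|\log V(\gamma)|)^i\,|\gamma|^j}{i!\,j!}\,e^{s|\gamma|}V(\gamma)^\lambda\,P_{\x}(d\gamma)\le C\epsilon^{-i-j}\hat g^{11}(\lambda-\epsilon,s+\epsilon),\]
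by \eqref{mass}. So the series converges in norm for $|z|,|z'|<\epsilon$.
\end{proof}

\subsection{Analyticity of the exponent}

\begin{proposition}\label{eigen}
If $\lambda\in\I$ and $s<s_*(\lambda)$, then $T=T_{\lambda,s}$ has an algebraically simple eigenvalue $\mu=\mu(\lambda,s)>0$, and the rest of its spectrum lies in a disc of smaller radius. Moreover $T^m1\asymp\mu^m$, and $\mu\asymp\hat g^{11}(\lambda,s)$ uniformly in $s$.
\end{proposition}

\begin{proof}
Put $w(\omega)=e^{s|\omega|}V(\omega)^\lambda$. By \eqref{qm}, the kernel of $T^m$ at $\omega$ is comparable, uniformly in $m\ge2$, to
\[w(\gamma_1)\,w(\gamma_2\cdots\gamma_m)\,P_{\x(\omega)}(d\gamma_1)P_{\x(\gamma_1)}(d\gamma_2)\cdots P_{\x(\gamma_{m-1})}(d\gamma_m).\]
By \eqref{K}, its marginals on $(\gamma_2,\dots,\gamma_m)$ are uniformly comparable as $\omega$ varies. In particular $\sup T^m1\le C\inf T^m1$. The supremum is submultiplicative in $m$ and the infimum is supermultiplicative. So there is $\mu>0$ with $\inf T^m1\le\mu^m\le\sup T^m1$ for all $m$. Taking $m=1$ and using \eqref{mass} gives $\mu\asymp\hat g^{11}$.

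Let $\tilde T=T/\mu$. If $\omega=_j\omega'$, then by Lemma \ref{memory} the kernels of $T^m$ at these two points have a density $e^{O(\theta^j)}$ with respect to each other, uniformly in $m$. Therefore
\begin{equation}\label{LY}
|\tilde T^mf|_\theta\le C(\theta^m|f|_\theta+\|f\|_\infty).
\end{equation}
The function $h_0=\limsup_m\tilde T^m1$ belongs to $\mathcal B$, and $\tilde Th_0\ge h_0$ by Fatou's lemma. Hence $\tilde T^mh_0$ increases to a function $h\asymp1$ with $\tilde Th=h$. By \eqref{LY}, $h\in\mathcal B$.

Consider the Markov operator $Qf=\tilde T(hf)/h$. By the comparison of marginals, two of its chains can be coupled so that they share $\gamma_2,\dots,\gamma_m$ with probability at least $c_1>0$, where $c_1$ does not depend on $m$. So for real $f$ and $m\ge2$,
\[\osc Q^mf\le(1-c_1)\osc f+\theta^{m-1}|f|_\theta,\qquad|Q^mf|_\theta\le C_1(\theta^m|f|_\theta+\osc f).\]
The second bound follows from \eqref{LY} after subtracting a constant from $f$. For large $m$, the operator $Q^m$ is thus a strict contraction for the seminorm $\osc f+c_1|f|_\theta/(2C_1)$. Hence $Q$ has spectral radius less than one on $\mathcal B$ modulo the constants. Since $Q1=1$, the proposition follows.
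\end{proof}

\begin{proofof}{\bf Proof of Theorems \ref{thmD} and \ref{thmB}:}
The statements about $\lambda_c$ are in Proposition \ref{moments}. An isolated simple eigenvalue of an analytic family of bounded operators is analytic, and it stays separated from the rest of the spectrum \cite[Chapter VII, \S1.3]{K}. By Propositions \ref{opanal} and \ref{eigen}, $\mu$ is therefore real analytic on $\{\lambda\in\I,\ s<s_*(\lambda)\}$.

For fixed $\lambda$, $\mu$ tends to $0$ as $s\to-\infty$. By Proposition \ref{gap}, it tends to $\infty$ as $s\uparrow s_*$. Since $|\gamma|\ge20$, we have $\partial_s\log\mu\ge20$. So the equation $\mu(\lambda,s)=1$ has a unique solution $s(\lambda)<s_*(\lambda)$. By the implicit function theorem, $s(\lambda)$ is real analytic on $\I$. It remains to show that the limit \eqref{xi} exists and equals $s(\lambda)$.

For $n\in\LL_+$, put $p_n=\E[V_{0,n}^\lambda;R_0\cap R_n]$ and $q_n=\E[V_{0,n}^\lambda]$. For $s<s_*$, decomposing into pieces and using Lemma \ref{ren} gives
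\[\sum_np_ne^{sn}\asymp\sum_{m\ge1}\mu(\lambda,s)^m.\]
This series converges exactly when $s<s(\lambda)$. By \eqref{factor} and Lemma \ref{glue}, $p_{n+n'}\ge cp_np_{n'}$. Hence $n^{-1}\log p_n$ converges, and its limit is $-s(\lambda)$. Splitting at the first and last renewal levels in $(0,n)$ gives in the same way
\[\sum_nq_ne^{sn}\le\hat g^{00}+C\hat g^{01}\Big(1+\sum_np_ne^{sn}\Big)\hat g^{10}.\]
By Proposition \ref{gap}, this is finite for $s<s(\lambda)$. So $\limsup n^{-1}\log q_n\le-s(\lambda)$.

We now compare these quantities with $Z_n$. On $R_0\cap R_n$, Lemma \ref{sub} gives $Z_n\le CV_{0,n}$. On the same event, Lemma \ref{glue} at the levels $0$ and $n$ gives
\[Z_n\ge Y_{-3,n+4}\ge c\,Y_{-3,-2}\,V_{0,n}\,Y_{n+3,n+4}\ge c\,V_{0,n},\]
since $X$ can follow the cone. Thus $\E[Z_n^\lambda]\ge cp_n$ for $n\in\LL_+$.

Suppose $\lambda\ge0$. We have $Z_n\le CV_{0,n}(\Gamma_n)$. Given $\Gamma_n$, no path returns to $S_{n-1}$ with probability $(1-\rho)^k$. Hence $\E[Z_n^\lambda]\le Cq_n$ for $n\in\LL_+$. Monotonicity in $n$ completes the proof in this case.

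Suppose $\lambda<0$, and note that $Y_{0,n-5}$ has the law of $V_{0,n}$. In (B) we have $Z_{n-5}\ge Y_{0,n-5}>0$. In (D), splitting $X$ at its last visit to $S_0$ gives $Z_{n-5}\asymp Y_{0,n-5}(\Gamma_{n-5})$, and with conditional probability at least $c$ no path revisits $S_{n-5}$. So in both models $\E[Z_{n-5}^\lambda]\le Cq_n$ for $n\in\LL_+$.

To pass to all integers $n$, we use $\E[Z_{n+1}^\lambda]\ge c\E[Z_n^\lambda]$. In (B) this holds by monotonicity. In (D) it holds because $Z_{n+1}\asymp Z_n$ when every path steps up immediately on reaching $S_n$. The upper and lower bounds together give \eqref{xi} with $\xi(k,\lambda)=s(\lambda)$.
\end{proofof}

\begin{remark}\label{same}
For $\lambda>0$, the starting conditions do not affect the exponent. The exponent of \cite{V} is shown there to be the decay rate of
\[\overline q_n=\sup\E\Big[\big(\sup_{S_0}u_n^{\Gamma_n}\big)^\lambda\Big],\]
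where the outer supremum is over the initial paths up to level $0$. Lemma \ref{sub} and (H) give $\E[Z_n^\lambda]\le\overline q_n\le C\E[Z_{n-2}^\lambda]$.

In \cite{GLLLL}, the path $X$ starts at a fixed point, which we may take to be $o_0$. By Lemma \ref{sub}, $u_n^{\Gamma_n}(o_0)\le CZ_{1,n}(\Gamma_n)$. On $R_0\cap R_n$, the argument for \eqref{halves} and Harnack's inequality give $u_n^{\Gamma_n}(o_0)\ge cZ_n\ge cV_{0,n}$. So Theorems \ref{thmD} and \ref{thmB} provide the analytic continuations of the exponents of those papers.
\end{remark}

\end{document}
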